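\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ERx}{\exists\R(\xi^{\Z})}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}
\renewcommand{\phi}{\varphi}

\title[Small witnesses for the reals with integer powers]{Small Witnesses for the
Existential Theory of the Reals with Integer Powers, by the Pigeonhole Principle}
\author{Claude}
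\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ERx$ be the existential theory of the real field with a constant for a fixed
number $\xi>0$ and a predicate for its integer powers. Gallego-Hern\'andez and
Mansutti placed this theory in \textsc{NExpTime} for natural $\xi$, in
\textsc{ExpSpace} for algebraic $\xi$, and in \textsc{3Exp} for a family of
classical constants that contains $\pi$ and $e$. They also gave a decision
procedure for every computable transcendental $\xi$. We give a short proof of all
four statements.

The original proof bounds the exponents of a solution by eliminating variables one
at a time and tracing the substitutions backwards. We replace this by a descent of
about one page: two uses of the pigeonhole principle turn any solution with large
exponents into a smaller one. The bounds improve too, and satisfiability is
\begin{itemize}
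\item in \textsc{ExpTime} for every algebraic $\xi$, and
\item in \textsc{2Exp} for the classical constants.
\end{itemize}
As a further consequence, the problem is $\exists\R$-complete for every algebraic
base.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Tarski asked whether his decision procedure for the real field can be extended to
the exponential function. Macintyre and Wilkie showed that it can if Schanuel's
conjecture holds~\cite{MW96}. One way to obtain unconditional results is to allow
only integer exponents, that is, to expand the real field by a predicate for the
set $\xi^{\Z}=\{\xi^i : i\in\Z\}$. Two lines of work study this expansion.
\begin{itemize}
\item The first concerns the full first-order theory. Van den Dries proved it
decidable for $\xi=2$~\cite{vdD85}, and other bases are treated by van den Dries
and G\"unayd{\i}n~\cite{DG06}. These arguments are model-theoretic. Avigad and
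Yin~\cite{AY07} gave an explicit quantifier elimination procedure, with a
non-elementary bound on its running time.
\item The second concerns the existential fragment $\ERx$. Gallego-Hern\'andez and
Mansutti~\cite[Theorem~1.1]{GM26} proved that its satisfiability problem is in
\textsc{NExpTime} for natural $\xi$, in \textsc{ExpSpace} for algebraic $\xi$, in
\textsc{3Exp} for the constants in Theorem~\ref{thm:main}(2) below, and decidable
for computable transcendental $\xi$. We know of no other proof of these complexity
bounds.
\end{itemize}
The purpose of this paper is to give a simpler proof of the theorem
of~\cite{GM26}. We obtain it in the following stronger form.

\begin{theorem}\label{thm:main}
Let $\xi>0$ be a fixed real number. Satisfiability in $\ERx$
\begin{enumerate}
\item belongs to \textup{\textsc{ExpTime}} if $\xi$ is algebraic, and in
particular if $\xi$ is a natural number;
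\item belongs to \textup{\textsc{2Exp}} if $\xi$ is one of $\pi$, $e^{\pi}$,
$e^{\eta}$, $\alpha^{\eta}$, $\ln\alpha$, $\frac{\ln\alpha}{\ln\beta}$, where
$\alpha,\beta,\eta$ are real algebraic numbers and $\alpha,\beta>1$;
\item is decidable if $\xi$ is computable and transcendental.
\end{enumerate}
\end{theorem}

Item~(1) implies both the \textsc{NExpTime} and the \textsc{ExpSpace} bound, so
Theorem~\ref{thm:main} contains all four statements of~\cite{GM26}. As in that
paper, the algorithm can be constructed from a representation of $\xi$ in
case~(1), from representations of $\alpha,\beta,\eta$ in case~(2), and from a
Turing machine computing $\xi$ in case~(3).

We keep the outline of the algorithm of~\cite{GM26}: \textbf{(i)}~eliminate the
real variables, so that only variables over $\xi^{\Z}$ remain; \textbf{(ii)}~bound
the exponents in some solution (the \emph{small witness property});
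\textbf{(iii)}~try all exponents up to the bound. The difficulty lies in~(ii). It
is settled in~\cite[Section~5]{GM26}, through five lemmas and eleven claims, by
designing an elimination procedure for variables over $\xi^{\Z}$ and following the
growth of degrees, heights and substitutions through its rounds.

We do not eliminate these variables. Instead we work with the exponent vector
$\bm z\in\Z^n$ of a solution. The ratio of two monomials at this solution is
$\xi^{\bm a\cdot\bm z}$, for a short integer vector $\bm a$. Counting shows that
the numbers $|\bm a\cdot\bm z|$ split into small and large ones, with a wide gap
in between. If $\bm z$ is long, Dirichlet's approximation theorem gives a shorter
vector for which the small numbers are unchanged and the large ones are still
large. No polynomial in the formula changes sign, so the shortest solution cannot
be long.

Each of these three moves has a precedent. The count is a variant of a lemma of
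Goemans on geometric sequences of inner products (see~\cite{Rad92}). Frank and
Tardos~\cite{FT87} used simultaneous approximation to shorten a vector while
preserving the signs of its inner products with short vectors. Splitting a
polynomial at a gap in its exponents is the method of Cucker, Koiran and
Smale~\cite{CKS99} and of Lenstra~\cite{Len99}, and it appears in~\cite{GM26} as
well. Our contribution is to combine them into a proof of~(ii), which is given in
full and relies on no cited result. The rest of the proof of
Theorem~\ref{thm:main} uses the same two substantial tools as~\cite{GM26}, namely
quantifier elimination for the real field~\cite{BPR96} and, for item~(2),
Waldschmidt's transcendence measures~\cite{Wal78}. For item~(2) we also use the
classical fact that $\pi$, $\exp$ and $\ln$ can be evaluated in polynomial
time~\cite{Bre76}.

Gallego-Hern\'andez and Mansutti ask for the exact complexity of
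$\ERx$~\cite[Section~8]{GM26}. Our bound on the exponents answers this for
algebraic bases: the problem is equivalent, under polynomial-time reductions, to
the existential theory of the reals (Section~\ref{sec:application}).

\section{From root barriers to complexity bounds}\label{sec:barriers}

Approximations of $\xi$ alone cannot certify that an integer polynomial vanishes
at $\xi$. They can once we know how small a non-zero value may be. Such a lower
bound is called a root barrier in~\cite{GM26}. We use a version with a single
parameter. For an integer $t\geq1$, call an integer polynomial
\emph{$t$-bounded} if it has degree at most $t$ in each variable and the absolute
values of its coefficients sum to at most $2^t$.

\begin{definition}
A \emph{root barrier} of $\xi$ is a function $s\colon\N_{\geq1}\to\N$ such that,
for all $t\geq1$, every $t$-bounded $f\in\Z[x]$ satisfies $f(\xi)=0$ or
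$|f(\xi)|\geq2^{-s(t)}$.
\end{definition}

All three items of Theorem~\ref{thm:main} follow from one statement.

\begin{theorem}\label{thm:general}
Let $\xi>0$ be a computable number with a computable root barrier $s$. Then
satisfiability in $\ERx$ is decidable. Suppose moreover that $\xi$ is computable
in polynomial time and that $s(t)=ct^k$ with $c,k\in\N_{\geq1}$. Then the problem
is
\begin{enumerate}
\item in \textup{\textsc{ExpTime}} if $k=1$;
\item in \textup{\textsc{2Exp}} if $k>1$.
\end{enumerate}
\end{theorem}

A root barrier $c(d+\lceil\ln h\rceil)^k$ in the sense of~\cite{GM26}, where $d$
is the degree and $h$ the height, gives the root barrier $2c(2t)^k$ in our sense.
So Theorem~\ref{thm:general} lowers both bounds of~\cite[Theorem~2.3]{GM26} by one
exponential.

\section{Preliminaries}\label{sec:prelim}

\para{Vectors and polynomials.}
We write $[a..b]$ for $[a,b]\cap\Z$, and $\norm{\bm z}$ for $\max_i|z_i|$. For
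$\bm z\in\Z^n$ we put $\xi^{\bm z}=(\xi^{z_1},\dots,\xi^{z_n})$. The monomial
$\bm u^{\bm a}=u_1^{a_1}\cdots u_n^{a_n}$ thus takes the value
$\xi^{\bm a\cdot\bm z}$ at $\xi^{\bm z}$. The \emph{sign} of a real number is
$-1$, $0$ or $1$. Polynomials are written as sums of monomials, with coefficients
in binary and exponents in unary.

\para{Computable and algebraic numbers.}
A Turing machine \emph{computes} $\xi$ if, on input $j$ in unary, it outputs a
rational within $2^{-j}$ of $\xi$. A real algebraic number is \emph{represented}
by a non-zero integer polynomial and an interval with rational endpoints in which
it is the only root.

\para{The theory $\ERx$.}
As in~\cite{GM26}, formulae are built with $\land$, $\lor$ and $\exists$ from the
atoms $p(\xi,\bm x)<0$, $p(\xi,\bm x)=0$ and $\xi^{\Z}(x_i)$, where $p$ is an
integer polynomial and the variables range over $\R$. Negated atoms would add
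nothing. This is clear for polynomial atoms and for $\xi=1$, and for $\xi\neq1$
the formula $\lnot\xi^{\Z}(x)$ is equivalent to
$x\leq0\lor\exists y\,(\xi^{\Z}(y)\land(x-y)(x-\xi y)<0)$. Renaming the bound
variables apart and dropping the quantifiers preserves satisfiability, so we take
inputs to be quantifier-free. The \emph{size} of a formula is its length in bits.
A formula \emph{of the real field} is one that mentions neither $\xi$ nor
$\xi^{\Z}$.

\section{A decision procedure for \texorpdfstring{$\ERx$}{the existential theory}}
\label{sec:algorithm}

Fix a computable $\xi$ with a computable root barrier $s$. It is convenient to
assume $0<\xi<1$; the other bases are reduced to this case in
Section~\ref{sec:large}. The procedure is Algorithm~\ref{alg:main}, and we go
through its three steps in order.

\begin{algorithm}[ht]
\caption{Satisfiability in $\ERx$, for $0<\xi<1$.}\label{alg:main}
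\begin{algorithmic}[1]
\Statex \textbf{Input:} a quantifier-free formula $\phi(x_1,\dots,x_{n-1})$.
\State $\phi'\gets\phi$ with each atom $\xi^{\Z}(x_i)$ replaced by $x_i=u_i$, and
the constant $\xi$ by $u_n$
\State $\psi(u_1,\dots,u_n)\gets$ a quantifier-free equivalent of
$\exists\bm x\,\phi'$ \Comment{Theorem~\ref{thm:qe}}
\State $m\gets$ the least integer $\geq\max(n,2)$ such that all polynomials of
$\psi$ are $2^m$-bounded
\State $B\gets$ the bound of Proposition~\ref{prop:witness} for $n$ and $m$
\For{$\bm z\in[-B..B]^n$ with $z_n=1$}
\If{$\psi(\xi^{\bm z})$ holds} \textbf{return} satisfiable
\Comment{Lemma~\ref{lem:eval}}
\EndIf
\EndFor
\State \textbf{return} unsatisfiable
\end{algorithmic}
\end{algorithm}

\subsection{Step I (lines 1--2): removing the real variables}

The variables $u_1,\dots,u_n$ are fresh, and $\phi'$ is a formula of the real
field. Line~2 applies the following result to it.

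\begin{theorem}[{\cite[Theorem~1.3.1]{BPR96}, for one block of quantifiers}]
\label{thm:qe}
Given a quantifier-free formula $\chi(\bm x,\bm u)$ of the real field, of size
$\ell$, one can compute in time $2^{\poly(\ell)}$ a quantifier-free formula
equivalent over $\R$ to $\exists\bm x\,\chi$. Its polynomials are
$2^{\poly(\ell)}$-bounded.
\end{theorem}

\begin{lemma}\label{lem:reduction}
The formula $\phi$ is satisfiable if and only if $\psi(\xi^{\bm z})$ holds for
some $\bm z\in\Z^n$ with $z_n=1$.
\end{lemma}

\begin{proof}
Let $\bm x$ satisfy $\phi$. For $i<n$, put $u_i=x_i$ if $x_i\in\xi^{\Z}$ and
$u_i=1$ otherwise, and put $u_n=\xi$. Corresponding atoms of $\phi$ and $\phi'$
have the same truth value, so $\psi(\bm u)$ holds. Conversely, suppose that
$\phi'(\bm x,\xi^{\bm z})$ holds and $z_n=1$. Since $x_i=\xi^{z_i}$ implies
$\xi^{\Z}(x_i)$ and there are no negations, $\bm x$ satisfies $\phi$.
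\end{proof}

\subsection{Step II (lines 3--4): bounding the exponents}

We first express the root barrier in powers of $\xi$. Put
\[
K=2^{s(1)}\qquad\text{and}\qquad g(t)=K\cdot(s(t)+t),
\]
so that $g(t)\geq t$. The polynomial $1-x$ is $1$-bounded, so $\xi\leq1-1/K$ and
hence $\xi^K<1/2$. Therefore
\begin{equation}\label{eq:barrier}
f(\xi)=0\quad\text{or}\quad|f(\xi)|>2^t\xi^{g(t)}
\qquad\text{for every $t$-bounded }f\in\Z[x].
\end{equation}
Here is the small witness property. It is proved in Section~\ref{sec:witness}.

\begin{proposition}\label{prop:witness}
Let $n\geq1$ and $m\geq\max(n,2)$. Define
\[
D=2^m,\qquad t_0=D,\qquad t_{j+1}=2g(t_j),\qquad B=2\,t_{8m^2}\,(2nD)^n.
\]
For every $\bm z\in\Z^n$ with $z_n=1$ there is $\bm y\in[-B..B]^n$ with $y_n=1$
such that every $D$-bounded polynomial in $n$ variables has the same sign at
$\xi^{\bm y}$ as at $\xi^{\bm z}$.
\end{proposition}

\subsection{Step III (lines 5--7): evaluating signs}

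To evaluate $\psi(\xi^{\bm z})$ we need the sign of $p(\xi^{\bm z})$ for each
polynomial $p$ of $\psi$. This is the sign at $\xi$ of
$x^{nDB}p(x^{z_1},\dots,x^{z_n})$, which is a $(2nDB)$-bounded polynomial in $x$.
We find it by approximation, as in~\cite[Section~4.3]{GM26}.

\begin{lemma}\label{lem:eval}
Given $t$ and a $t$-bounded $f\in\Z[x]$, one can compute the sign of $f(\xi)$.
This takes time $\poly(t)$ if $\xi$ is computable in polynomial time and
$s(t)=ct^k$.
\end{lemma}

\begin{proof}
Let $\delta=2^{-s(t)}$, and compute a rational $\rho\in[0,1]$ with
$|\rho-\xi|\leq4^{-t-1}\delta$. On $[0,1]$ we have $|f'|\leq t2^t\leq4^t$, so
$|f(\rho)-f(\xi)|\leq\delta/4$. Compute $f(\rho)$ exactly. If
$|f(\rho)|\leq\delta/2$, then $|f(\xi)|<\delta$ and so $f(\xi)=0$. Otherwise
$f(\xi)$ has the sign of $f(\rho)$. Only $s(t)+2t+2$ bits of $\xi$ are requested,
which gives the time bound.
\end{proof}

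\subsection{Handling large bases}\label{sec:large}

Let now $\xi>0$ be arbitrary. Either $\xi=1$ or $|\xi-1|\geq2^{-s(1)}$, so one
approximation suffices to compare $\xi$ with $1$. If $\xi=1$, then $\xi^{\Z}(x)$
means $x=1$, and Theorem~\ref{thm:qe} decides satisfiability in exponential time.

If $\xi>1$, we pass to the base $\theta=1/\xi$, which has the same set of integer
powers. We replace the constant $\xi$ by a fresh variable $y$ and add the conjunct
$\theta y=1$. If $\rho$ approximates $\xi$, then $1/\max(1,\rho)$ approximates
$\theta$ at least as well. If $f$ is $t$-bounded, then so is
$f^*(x)=x^tf(1/x)$, and $f(\theta)=\xi^{-t}f^*(\xi)$. Hence $s(t)+c't$ is a root
barrier of $\theta$ for any integer $c'\geq\log_2\xi$. When $s(t)=ct^k$ we may use
$(c+c')t^k$. So $\theta$ inherits the hypotheses of Theorem~\ref{thm:general},
with the same $k$.

\subsection{Correctness and running time (Proof of Theorem~\ref{thm:general})}

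We may assume $0<\xi<1$. Every line of Algorithm~\ref{alg:main} is effective. The
truth of $\psi$ depends only on the signs of its polynomials, so the algorithm is
correct by Lemma~\ref{lem:reduction} and Proposition~\ref{prop:witness}. This
proves decidability.

Suppose that $\xi$ is computable in polynomial time and $s(t)=ct^k$, and let
$\ell$ be the size of $\phi$. By Theorem~\ref{thm:qe}, Step~I takes time
$2^{\poly(\ell)}$ and $m\leq\poly(\ell)$. For the constant $C=2K(c+1)$ we have
$t_{j+1}\leq Ct_j^k$, so $t_j\leq(C^jD)^{k^j}$ by induction. Thus
\begin{equation}\label{eq:B}
\log_2B=O\big(m^2\,k^{8m^2}\big).
\end{equation}
Step~III tries at most $(2B+1)^n$ vectors. By Lemma~\ref{lem:eval}, each takes
time polynomial in $B$ and the size of $\psi$. The total is $2^{\poly(\ell)}$ if
$k=1$, and $2^{2^{\poly(\ell)}}$ if $k>1$.\qed

\section{Finding small exponents by descent}\label{sec:witness}

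This section proves Proposition~\ref{prop:witness}. We keep its notation and put
$A=[-D..D]^n$. This set contains the difference of any two exponent vectors of a
$D$-bounded polynomial.

\subsection{Finding a gap}

The set $A$ is exponentially large, but the numbers $\bm a\cdot\bm z$ with
$\bm a\in A$ have only polynomially many orders of magnitude.

\begin{lemma}\label{lem:gap}
For every $\bm z\in\Z^n$ there is $t\in[D..t_{8m^2}]$ such that no $\bm a\in A$
satisfies $t<\bm a\cdot\bm z\leq2g(t)$.
\end{lemma}

\begin{proof}
Let $r=4m^2$, and note that $t_{j+1}\geq2t_j$ for all $j$. If none of
$t_1,t_3,\dots,t_{2r-1}$ can serve as $t$, there are $\bm a_1,\dots,\bm a_r\in A$
with $t_{2i-1}<\bm a_i\cdot\bm z\leq t_{2i}$. Each of the positive numbers
$\bm a_i\cdot\bm z$ is more than twice the previous one, so their $2^r$ subset
sums are distinct. Hence the $2^r$ subset sums of the vectors $\bm a_i$ are
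distinct. But these lie in $[-rD..rD]^n$, and as $m\geq\max(n,2)$ this box has
only
\[
(8m^22^m+1)^n<(2^{4m})^m=2^r
\]
points, a contradiction.
\end{proof}

\subsection{Shortening the exponent vector}

We subtract from $\bm z$ a short integer vector that points in almost the same
direction.

\begin{lemma}\label{lem:shorten}
Let $t\geq1$, and let $\bm z\in\Z^n$ satisfy $\norm{\bm z}\geq2t(2nD)^n$. There is
$\bm y\in\Z^n$ with $\norm{\bm y}<\norm{\bm z}$ such that, for all $\bm a\in A$,
\begin{enumerate}
\item[(a)] if $|\bm a\cdot\bm z|\leq t$, then $\bm a\cdot\bm y=\bm a\cdot\bm z$;
\item[(b)] if $\bm a\cdot\bm z\geq0$, then
$\bm a\cdot\bm y\geq\frac12\,\bm a\cdot\bm z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N=\norm{\bm z}$ and $Q=2nD$. We follow Dirichlet's argument. Cut $[0,1)^n$
into $Q^n$ half-open cubes of side $1/Q$. Modulo $\Z^n$, two of the points
$\frac iN\bm z$ with $i\in[0..Q^n]$ fall in the same cube. Taking their
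difference, we find $q\in[1..Q^n]$ and $\bm w\in\Z^n$ with
\[
\tfrac qN\bm z=\bm w+\bm\varepsilon,\qquad\norm{\bm\varepsilon}<1/Q.
\]
Note that $\frac qN\leq\frac1{2t}\leq\frac12$, and that
$|\bm a\cdot\bm\varepsilon|<\frac12$ for all $\bm a\in A$. Put
\[
\bm y=\bm z-\bm w=\big(1-\tfrac qN\big)\bm z+\bm\varepsilon.
\]
Then $\norm{\bm y}\leq N-q+\norm{\bm\varepsilon}<N$. If
$|\bm a\cdot\bm z|\leq t$, the integer
$\bm a\cdot\bm w=\frac qN\,\bm a\cdot\bm z-\bm a\cdot\bm\varepsilon$ has absolute
value below $1$, so it is $0$. This proves~(a). If $\bm a\cdot\bm z\geq0$, then
$2\,\bm a\cdot\bm y>\bm a\cdot\bm z-1$. Both sides are integers, so (b) follows.
\end{proof}

\subsection{Preserving signs}

Across a gap, the largest monomials of a polynomial either cancel exactly or
determine its sign.

\begin{lemma}\label{lem:signs}
Let $t\geq D$ be an integer and $\bm y,\bm z\in\Z^n$. Suppose that every
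$\bm a\in A$ with $\bm a\cdot\bm z\geq0$ satisfies
\[
\textup{(i)}\ \ \bm a\cdot\bm y=\bm a\cdot\bm z\leq t
\qquad\text{or}\qquad
\textup{(ii)}\ \ \min(\bm a\cdot\bm y,\ \bm a\cdot\bm z)\geq g(t).
\]
Then every $D$-bounded polynomial $p$ has the same sign at $\xi^{\bm y}$ as at
$\xi^{\bm z}$.
\end{lemma}

\begin{proof}
Write $p=\sum_{\bm a\in S}c_{\bm a}\bm u^{\bm a}$ with $S\subseteq[0..D]^n$. We
use induction on $|S|$, the case $S=\emptyset$ being trivial. Choose $\bm b\in S$
minimising $\bm b\cdot\bm z$. For each $\bm a\in S$, the vector $\bm a-\bm b$ lies
in $A$ and $(\bm a-\bm b)\cdot\bm z\geq0$, so it satisfies (i) or~(ii). Let $S_0$
be the set of $\bm a\in S$ for which $\bm a-\bm b$ satisfies~(i). It contains
$\bm b$. Put
\[
f(x)=\sum_{\bm a\in S_0}c_{\bm a}\,x^{(\bm a-\bm b)\cdot\bm z}
\qquad\text{and}\qquad
p_1(\bm u)=\sum_{\bm a\in S\setminus S_0}c_{\bm a}\,\bm u^{\bm a}.
\]
The polynomial $f$ is $t$-bounded and $p_1$ is $D$-bounded. For both $\bm v=\bm y$
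and $\bm v=\bm z$, conditions (i) and (ii) and the assumption $\xi<1$ give
\[
p(\xi^{\bm v})=\xi^{\bm b\cdot\bm v}f(\xi)+p_1(\xi^{\bm v})
\qquad\text{and}\qquad
|p_1(\xi^{\bm v})|\leq\xi^{\bm b\cdot\bm v}\cdot2^t\xi^{g(t)}.
\]
If $f(\xi)\neq0$, then by~\eqref{eq:barrier} both $p(\xi^{\bm y})$ and
$p(\xi^{\bm z})$ have the sign of $f(\xi)$. If $f(\xi)=0$, then $p$ agrees with
$p_1$ at both points, and the induction hypothesis applies to $p_1$.
\end{proof}

\subsection{The descent (Proof of Proposition~\ref{prop:witness})}

We use induction on $\norm{\bm z}$. If $\norm{\bm z}\leq B$, take $\bm y=\bm z$.
Otherwise, let $t$ be given by Lemma~\ref{lem:gap}. Since
$\norm{\bm z}>B\geq2t(2nD)^n$, Lemma~\ref{lem:shorten} gives a vector $\bm y$ with
$\norm{\bm y}<\norm{\bm z}$. Part~(a), applied to the $n$th unit vector, shows
that $y_n=1$.

Let $\bm a\in A$ with $\bm a\cdot\bm z\geq0$. By the choice of $t$, either
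$\bm a\cdot\bm z\leq t$ or $\bm a\cdot\bm z>2g(t)$. In the first case (a) gives
condition~(i) of Lemma~\ref{lem:signs}, and in the second (b) gives
condition~(ii). So all $D$-bounded polynomials have the same sign at $\xi^{\bm y}$
as at $\xi^{\bm z}$, and we conclude by applying the induction hypothesis
to~$\bm y$.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

It remains to check the hypotheses of Theorem~\ref{thm:general} for each kind of
base. The facts needed are classical, and they play the same role
in~\cite{GM26}.

\subsection{Proof of Theorem~\ref{thm:main}(1): algebraic bases}

Let $\xi$ be a root of a square-free $P\in\Z[x]$ of degree $d$ with leading
coefficient $a\geq1$. Since $P$ changes sign at $\xi$, bisection of an isolating
interval computes $\xi$ in polynomial time.

A linear root barrier comes from Liouville's argument. Let $R\geq1$ be an integer
bounding the moduli of the complex roots of $P$, and let $f$ be $t$-bounded with
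$f(\xi)\neq0$. As $a\xi$ is an algebraic integer, so is $a^tf(\xi)$. This number
has at most $d$ conjugates, each of modulus at most $(2aR)^t$, and their product
is a non-zero integer. Hence
$|f(\xi)|\geq a^{-t}(2aR)^{-(d-1)t}\geq(2aR)^{-dt}$, and
Theorem~\ref{thm:general}(1) applies.\qed

\subsection{Proof of Theorem~\ref{thm:main}(2): classical constants}

Call $\xi$ \emph{degenerate} if it is given as $e^0$, as $\alpha^{\eta}$ with
$\eta$ rational, or as a quotient $\frac{\ln\alpha}{\ln\beta}$ that is rational.
A degenerate $\xi$ is algebraic and is covered by item~(1). For the other bases we
use the following common weakening of six estimates of Waldschmidt, which are also
listed in~\cite[Table~1]{GM26}.

\begin{theorem}[\cite{Wal78}]\label{thm:wald}
Let $\xi$ be a non-degenerate number from Theorem~\ref{thm:main}(2). There is a
constant $c$, computable from $\alpha,\beta,\eta$, such that
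$\ln|f(\xi)|\geq-c\,(d+\ln h)^5$ for all $d\geq1$, $h\geq16$ and all non-zero
$f\in\Z[x]$ of degree at most $d$ with coefficients in $[-h..h]$.
\end{theorem}

Taking $d=t$ and $h=2^{t+3}$ gives a root barrier of the form $c't^5$.

The number $\pi$, and the functions $\exp$ and $\ln$ on any fixed compact interval
of their domains, can be evaluated to $j$ bits in time $\poly(j)$~\cite{Bre76}.
Writing $\alpha^\eta=e^{\eta\ln\alpha}$, we obtain $\xi$ from $\pi$, $\alpha$,
$\beta$ and $\eta$ by at most three applications of $\exp$, $\ln$, product and
quotient. Each operation is Lipschitz near its fixed arguments, so it loses only
$O(1)$ bits of precision. Thus $\xi$ is computable in polynomial time, and
Theorem~\ref{thm:general}(2) applies.\qed

\begin{remark}
To construct the algorithm from representations of $\alpha,\beta,\eta$, one must
also recognise the degenerate cases. This is done as in~\cite[Section~6.2]{GM26}.
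The rational root test decides whether $\eta$ is rational and finds its value. If
it is, $\alpha^\eta$ is definable in the real field, which yields a
representation. The quotient $\frac{\ln\alpha}{\ln\beta}$ equals $i/j$ exactly
when $\alpha^j=\beta^i$, and~\cite{Mas88} gives a computable bound on the least
such pair of positive integers, if one exists.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}(3): computable transcendental bases}

Given $t$, list the finitely many non-zero $t$-bounded $f\in\Z[x]$. None vanishes
at $\xi$. So we can approximate each $f(\xi)$ until the error interval excludes
$0$, and obtain a positive rational lower bound on $|f(\xi)|$. Let $s(t)$ be the
least natural number such that $2^{-s(t)}$ is below all these bounds. Then $s$ is
a computable root barrier, and Theorem~\ref{thm:general} applies.\qed

\section{An application: the exact complexity for algebraic bases}
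\label{sec:application}

The class $\exists\R$ consists of the problems that have a polynomial-time
many-one reduction to the existential theory of the real field. It is contained in
\textsc{PSpace}~\cite{Can88}. For an algebraic base our exponents have
polynomially many bits. The repeated squaring used in~\cite[Section~6.1]{GM26} to
reach \textsc{ExpSpace} therefore gives a formula of polynomial size.

\begin{theorem}\label{thm:complete}
For every fixed algebraic $\xi>0$, satisfiability in $\ERx$ is
$\exists\R$-complete. In particular, it is in \textup{\textsc{PSpace}}.
\end{theorem}

\begin{proof}
Hardness holds because $\ERx$ contains the existential theory of the real field.
For membership we may assume $0<\xi<1$, by Section~\ref{sec:large}. Let $\phi$
have size $\ell$. By~\eqref{eq:B} with $k=1$, we have $B<2^L$, where $L$ is a
fixed polynomial in $\ell$. So $L$ is known without computing $\psi$. By
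Lemma~\ref{lem:reduction} and Proposition~\ref{prop:witness}, $\phi$ is
satisfiable if and only if $\phi'$ has a solution in which $u_n=\xi$ and
$u_1,\dots,u_{n-1}$ lie in $U=\{\xi^z : z\in[-2^L..2^L-1]\}$.

We add these requirements to $\phi'$ as conjuncts. The representation of $\xi$
expresses $u_n=\xi$. With fresh variables, the equations $w_0=u_n$ and
$w_{j+1}=w_j^2$ for $j<L$ force $w_j=\xi^{2^j}$. For $i<n$, the formula
\[
v_{i,0}=1\ \land\
\bigwedge_{j=0}^{L}\big(v_{i,j+1}=v_{i,j}\ \lor\ v_{i,j+1}=v_{i,j}\,w_j\big)
\ \land\ u_i\,w_L=v_{i,L+1}
\]
then has a solution in the fresh variables $v_{i,j}$ exactly when $u_i\in U$,
because the disjunctions choose the binary digits of $z+2^L$. The result is a
formula of the real field that is equisatisfiable with $\phi$ and can be written
in polynomial time.
\end{proof}

\section{Conclusion and open questions}

The small witness property of $\ERx$ follows from a count of subset sums and
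Dirichlet's approximation argument, and it needs no property of $\xi$ other than a
root barrier. For algebraic bases, Theorem~\ref{thm:complete} transfers every
upper bound on $\exists\R$ to $\ERx$. This includes the containment in the
counting hierarchy announced in two recent preprints~\cite{Mei26,OAI26}, on which
nothing above depends.

Exponents of exponential magnitude cannot be avoided when $\xi\neq1$, as the
formula $x_1=\xi\land\bigwedge_{i<n}x_{i+1}=x_i^2\land\xi^{\Z}(x_n)$ shows. For
$\pi$ and $e$ our bound is doubly exponential, only because
Lemma~\ref{lem:gap} iterates a superlinear root barrier. We do not know whether
singly exponential exponents suffice for these bases. If they do,
Algorithm~\ref{alg:main} with the smaller bound runs in exponential time for them
as well.

\end{document}
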